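\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Approximate Capacity of Large Uplink--Downlink\\ Cellular Networks With Limited Backhaul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large planar network is studied in which every site has an uplink cell and a downlink cell, with arbitrary numbers of base station (BS) antennas and users. Every transmitter reaches every receiver through fast Rayleigh fading with path loss exponent $\alpha>2$. The BSs may confer before transmission and after reception, using a backhaul that carries $B$ bit-hops per site and time slot. The per-site capacity region, over all codes, is characterized to within a gap that depends on neither the power $P$ nor $B$. If only one direction is present, with $M$ antennas and $N$ users per cell, the capacity per cell is the larger of $\frac{MN}{M+N}\log P$ and $m\log P-\frac{m^2}{m'}\log^+\frac{P}{(1+B)^{\alpha-2}}$ up to a constant, where $m=\min(M,N)$ and $m'=\max(M,N)$. In that case BS cooperation adds only a bounded number of bits to interference alignment until $B^{\alpha-2}$ reaches $P^{m/(M+N)}$. In particular, a backhaul proportional to $\log P$, which suffices to remove interference in a network of fixed size, gives no degrees of freedom gain in a large one.
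\end{abstract}

\section{Introduction}
Two methods are known to give a cellular network a rate per cell that grows like $\log P$. Interference alignment (IA) confines interference to part of the signal space. It needs no backhaul, but gives up a fraction of the degrees of freedom (DoF) \cite{CJ,ST}. Joint processing among base stations (BSs) recovers that fraction, but consumes backhaul. Jeon and Suh \cite{JS} studied a third design choice. They determined the sum DoF of two cells that transmit in opposite directions, and showed that it can exceed that of conventional operation.

Such results are usually stated for a fixed number of cells, or for cells that hear only their neighbors. As Lozano, Heath, and Andrews emphasized \cite{LHA}, these models can mislead. In a large network, raising the power lifts more and more distant interferers above the noise, so no fixed cluster is isolated. The question is then what the whole network can carry when all three methods, and any others, may be combined.

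This paper answers that question, to within a constant number of bits per cell, for fast fading with global channel state information (CSI). The network consists of copies of the two-cell network of \cite{JS} placed on a square lattice. All interference links are present, and the backhaul budget is arbitrary.

\subsection{Motivating Example}
Consider a large uplink with one user and two BS antennas per cell, and path loss exponent $4$. An isolated cell has capacity $\log P+O(1)$. Without backhaul, IA gives $\frac23\log P-O(1)$ per cell. If the number of cells were fixed, a backhaul of $O(\log P)$ bits would restore the missing third, and a fraction of that backhaul would restore a fraction of it.

The large network behaves differently. We will show that, for $B\le\sqrt P$, its capacity per cell is
\begin{equation}\label{eq:ex}
\max\left\{\tfrac23\log P,\ \tfrac12\log P+\log(1+B)\right\}+O(1).
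\end{equation}
No code gains more than a constant from the backhaul until $B$ reaches $P^{1/6}$. Between $P^{1/6}$ and $P^{1/2}$, the optimal scheme uses IA, power control, and joint decoding together.

\subsection{Previous Work}
The DoF of multiantenna cellular networks without cooperation were studied in \cite{ST,SY}, where the value $MN/(M+N)$ per cell appears. Simultaneous uplink and downlink were treated in \cite{JS} and, for full-duplex cells, in \cite{CJL,SES}.

For two transmitter--receiver pairs, constant-gap results are known without cooperation \cite{ETW,KV} and with limited cooperation \cite{WT,AAW}. For more pairs, trade-offs between DoF and backhaul were obtained in fully connected networks \cite{NMC,KMK}. Limited backhaul has also been studied in Wyner-type models \cite{SSPS,EV}. In those models a backhaul of order $\log P$ increases the DoF per cell. El Gamal, Annapureddy, and Veeravalli \cite{EAV} showed that sharing messages locally does not increase the asymptotic DoF per user of a fully connected network. That result is close in spirit to the threshold found here, but it involves neither path loss nor finite power.

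For networks with path loss, \cite{LHA} derives a saturation caused by channel uncertainty, and \cite{dKG} gives a neighborhood of data and CSI sharing that suffices to match global cooperation. I am not aware of a published constant-gap characterization for a large fading network with path loss and finite backhaul, even with single antennas.

Several ingredients of the proof are standard. The converse uses a genie of the type in \cite{ETW}, the grouping of antennas into square systems from \cite{GMK}, and the idea of a bottleneck link from \cite{Jafar}. The scheme uses ergodic IA \cite{NGJV}, successive precoding with a modulo operation \cite{CS,ESZ}, and dithered quantization \cite{ZF}. Its summation of distant interference is modeled on tree methods for particle systems \cite{BH}. The main new step is in the converse. A large network contains well-conditioned interference channels of every sufficiently weak strength. Information sent at one power level therefore occupies all sufficiently lower levels at the receivers, whatever the code.

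\subsection{Paper Organization}
Section \ref{sec:model} defines the network, and Section \ref{sec:main} states the capacity region. Section \ref{sec:proof} contains the proof. Section \ref{sec:disc} applies the result to the choice between uplink and downlink and explains its limits. Section \ref{sec:conc} concludes.

\section{Problem Formulation}\label{sec:model}
Logarithms are to base two, $x^+=\max(0,x)$, $\log^+x=(\log x)^+$, and $[1:n]=\{1,\dots,n\}$. The conjugate transpose is denoted by $\dagger$. The length of an interval $I$ is $|I|$, and $|c-c'|$ is the $\ell_1$ distance between lattice points.

\subsection{Large Uplink--Downlink Cellular Networks}
The sites are the points of $[1:n]^2$. Each site has an uplink cell (class 1) with $M_1$ BS antennas and $N_1$ users, and a downlink cell (class 2) with $M_2$ BS antennas and $N_2$ users. Users have one antenna each. One class may be absent, in which case its parameters are zero. The numbers of transmit and receive antennas per site are
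\[
(T_1,Q_1)=(N_1,M_1),\qquad (T_2,Q_2)=(M_2,N_2).
\]
At time $t$, receive antenna $u$ observes
\begin{equation}
Y_u[t]=\sum_v h_{uv}[t]X_v[t]+Z_u[t],
\end{equation}
where the sum is over all transmit antennas of both classes. The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each antenna has average power at most $P\ge1$. The gains $h_{uv}[t]\sim\mathcal{CN}(0,\sigma_{uv}^2)$ are independent over links and time. For antennas at sites $c$ and $c'$,
\begin{equation}\label{eq:loss}
\kappa^{-1}(1+|c-c'|)^{-\alpha}\le\sigma_{uv}^2\le\kappa(1+|c-c'|)^{-\alpha},
\end{equation}
with fixed $\alpha>2$ and $\kappa\ge1$. The variances are otherwise arbitrary, so bounded shadowing and hexagonal layouts are covered. A \emph{serving link} is a link between a BS and one of its own users.

All nodes have global CSI and common randomness. The converse allows noncausal CSI, and the scheme needs only causal CSI.

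\subsection{Backhaul and Capacity Region}
Each user has an independent uniform message. A downlink message originates at the serving BS, and an uplink message must be decoded there.

A code of length $\tau$ includes two conferences among the BSs. The first takes place before the $\tau$ wireless slots and the second after them. Each follows a fixed schedule with any number of rounds. A backhaul message may be any function of what its sender knows. Sending $b$ bits from site $c$ to site $c'$ costs $b|c-c'|$, and the total cost may not exceed $Bn^2\tau$. In particular, the two BSs of one site confer for free.

Let $R_i$ be the total rate of class $i$ divided by $n^2$. The pair $(R_1,R_2)$ is achievable if the error probability can be made to vanish as $\tau\to\infty$. Denote the closure of the achievable pairs by $\mathcal C_n(P,B)$.

Throughout, constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $M_1,N_1,M_2,N_2,\alpha$, and $\kappa$.

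\section{Main Result}\label{sec:main}
Define
\begin{equation}
L=\log P,\qquad a=\min\{L,\ (\alpha-2)\log(1+B)\},\qquad w=\min\{a,L-a\}.
\end{equation}
We call $s\in[0,L)$ a \emph{level}. It corresponds to power $2^s$. Divide the levels into three \emph{bands},
\[
I_1=[0,w),\qquad I_2=[w,L-w),\qquad I_3=[L-w,L).
\]
For $\lambda\in[0,1]$, let
\begin{equation}
z(s)=\begin{cases}1,&0\le s<a,\\ \lambda,&a\le s<L,\\ 0,&s\ge L,\end{cases}
\qquad y(s)=z(s+a).
\end{equation}
A \emph{profile} consists of $\lambda$ and a nonincreasing function $x$ on $[0,L)$ that is constant on each band and satisfies $y\le x\le z$. Let $\mathcal D(L,a)$ be the set of nonnegative pairs such that, for some profile,
\begin{align}
R_1&\le\int_0^L\min\{N_1x(s),\ M_1(1-y(s))\}\,ds,\label{eq:R1}\\
R_2&\le\int_0^L\min\{M_2z(s),\ N_2(1-x(s))\}\,ds.\label{eq:R2}
\end{align}
A profile has four real parameters, and each integral is a sum of three terms. Hence $\mathcal D(L,a)$ is a polygon given by a linear program of fixed size.

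\begin{theorem}\label{thm:main}
There is a constant $\Gamma=O(1)$ such that the following holds for all $P\ge1$, all $B\ge0$, and all $n\ge n_0(P,B)$. If $(R_1,R_2)$ belongs to either of $\mathcal C_n(P,B)$ and $\mathcal D(L,a)$, then $((R_1-\Gamma)^+,(R_2-\Gamma)^+)$ belongs to the other.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proof}.
\end{IEEEproof}

The functions $x(s)$ and $z(s)$ are the fractions of signal space that uplink users and downlink BSs occupy at level $s$. The backhaul pushes their interference down by $a$ levels. The exception is user-to-user interference, which stays at its original level.

\begin{corollary}\label{cor:one}
Suppose only one class is present, with $M$ antennas and $N$ users per cell. Let $m=\min(M,N)$ and $m'=\max(M,N)$. For both uplink and downlink, the capacity per cell for large $n$ is
\begin{equation}\label{eq:one}
\max\left\{\frac{MN}{M+N}\log P,\ \ m\log P-\frac{m^2}{m'}\log^+\frac{P}{(1+B)^{\alpha-2}}\right\}+O(1).
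\end{equation}
\end{corollary}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{example}[Single Antennas]
For $M=N=1$, the capacity per cell is $\max\{L/2,a\}+O(1)$. The first term is the rate of IA, and the second is the rate of clustered joint processing. No combination of the two beats the better one by more than a constant. When $M\ne N$, a combination can do much better than either, as in \eqref{eq:ex}. \hfill$\lozenge$
\end{example}

\begin{remark}[Backhaul Threshold]
The two terms of \eqref{eq:one} are equal when
\[
(1+B)^{\alpha-2}=P^{m/(M+N)}.
\]
Below this point the capacity is within $O(1)$ of its value at $B=0$. Coming within $O(1)$ of the interference-free rate $m\log P$ requires $1+B$ to be at least of order $P^{1/(\alpha-2)}$, and this order suffices. \hfill$\lozenge$
\end{remark}

\begin{remark}[Links Between Neighbors]
Theorem \ref{thm:main} also holds if the backhaul consists of links of capacity $B$ between adjacent sites. The converse applies because such a backhaul has cost $O(B)$. In the scheme below, traffic can be routed along shortest paths inside identical $r\times r$ squares. Time sharing over the $r^2$ shifts of these squares spreads the load over the links. \hfill$\lozenge$
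\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $(p_1,q_1)=(x,y)$ and $(p_2,q_2)=(z,x)$, so that the integrand for class $i$ is $\min\{T_ip_i,Q_i(1-q_i)\}$. Both halves of the proof use the following fact.

\begin{lemma}\label{lem:phase}
If $\mathbf G$ and $\mathbf G'$ are independent circularly symmetric Gaussian arrays and $f$ is a polynomial, then $\E\log|f(\mathbf G+\mathbf G')|\ge\E\log|f(\mathbf G)|$.
\end{lemma}
\begin{IEEEproof}
By Jensen's formula, the average of $\log|f(\mathbf G+\zeta\mathbf G')|$ over $|\zeta|=1$ is at least $\log|f(\mathbf G)|$. For each such $\zeta$, the array $\zeta\mathbf G'$ has the same law as $\mathbf G'$.
\end{IEEEproof}

\subsection{Converse}
Fix a code. Let $\Omega$ contain the channel gains for the whole block and all randomness used by the nodes.

\subsubsection{Cutting the backhaul}
Partition the lattice into square \emph{tiles} of side $r=\lceil1+B\rceil$. A uniformly shifted partition separates sites $c$ and $c'$ with probability at most $|c-c'|/r$. We can therefore fix a shift for which at most $n^2\tau$ backhaul bits pass between different tiles.

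Let $\Pi$ consist of the messages between different tiles in the first conference, and put $S=(\Omega,\Pi)$. Given $\Omega$, the event $\Pi=\pi$ is an intersection of events, each of which depends on the downlink messages of one tile. Hence, \emph{given $S$}, the downlink messages of different tiles remain independent. The downlink signals of a tile are functions of its messages and $S$. Also given $S$, the signals of the uplink users are independent of each other and of all downlink messages.

\subsubsection{Information in an interval of levels}
For a random vector $U\in\mathbb C^d$ and an interval $I$ with endpoints $s\le s'$, define
\[
\Phi_U(s)=I(U;U+2^{s/2}Z\mid S),\qquad \Phi_U[I]=\Phi_U(s)-\Phi_U(s').
\]
Here and below, $Z$ and $Z'$ denote independent standard Gaussian vectors. All vectors that we use satisfy $\E\log(1+\E[\|U\|^2\mid S])<\infty$, so the entropies below are finite.

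\begin{lemma}\label{lem:info}
Let the matrices $\mathbf G$ and $\mathbf H$ be functions of $S$.
\begin{enumerate}
\item[(a)] $0\le\Phi_U[I]\le d|I|$, and $\Phi_{2^{-b/2}U}[I]=\Phi_U[I+b]$.
\item[(b)] If $U$ and $V$ are independent given $S$, then $\Phi_{U+V}[I]\ge\Phi_U[I]$.
\item[(c)] $\Phi_{(U,V)}[I]\le\Phi_U[I]+\Phi_V[I]$, with equality if $U$ and $V$ are independent given $S$.
\item[(d)] If $\mathbf G$ is invertible, then
\[
\Phi_{\mathbf GU}[I]\ge\Phi_U[I]-2\E\log\det(\mathbf I+\mathbf G\mathbf G^\dagger)+\E\log|\det\mathbf G|^2.
\]
\item[(e)] Let $Y=\mathbf HX+V+Z\in\mathbb C^d$, where $X$ and $V$ are independent given $S$. Let $\tilde X=X+2^{s/2}Z'$ with $s\ge0$. Then
\[
I(X;Y\mid\tilde X,S)\le ds-\Phi_V[0,s]+\E\log\det(\mathbf I+\mathbf H\mathbf H^\dagger).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Expanding in differential entropies gives
\[
d|I|-\Phi_U[I]=I\big(Z';\,U+2^{s/2}Z+(2^{s'}-2^s)^{1/2}Z'\mid S\big).
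\]
The right side is nonnegative. It cannot increase when an independent vector is added to $U$. It is superadditive over blocks of coordinates, because the coordinates of $Z'$ are independent. These facts, together with data processing and rescaling, prove (a)--(c).

For (d), give $U+2^{s/2}Z'$ as an additional observation and subtract its image under $\mathbf G$. This yields $\Phi_{\mathbf GU}(s)\le\Phi_U(s)+\E\log\det(\mathbf I+\mathbf G\mathbf G^\dagger)$ for every $s$. Apply this inequality at the upper endpoint of $I$, and apply it with $\mathbf G^{-1}$ at the lower endpoint.

For (e), we have $h(Y\mid\tilde X,S)\le h(V+Z-2^{s/2}\mathbf HZ'\mid S)$. The Gaussian term has covariance at most $2^s(\mathbf I+\mathbf H\mathbf H^\dagger)$. Replacing it by a Gaussian with exactly that covariance increases the entropy. Since that covariance is at least $2^s\mathbf I$,
\[
h(Y\mid\tilde X,S)\le\Phi_V(s)+h(Z)+ds+\E\log\det(\mathbf I+\mathbf H\mathbf H^\dagger).
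\]
Now subtract $h(Y\mid X,\tilde X,S)=\Phi_V(0)+h(Z)$.
\end{IEEEproof}

Let $X_{j,A}$ be the class-$j$ signal of tile $A$ over the block. We define receivers and their interference as follows.
\begin{itemize}
\item A class-1 receiver $\varrho$ is the set of all uplink BS antennas in a tile. Its interference $V_\varrho$ is the contribution of all transmitters outside that tile.
\item A class-2 receiver $\varrho$ is one downlink user. Its interference $V_\varrho$ is the contribution of all uplink users and of the downlink BSs outside its tile.
\end{itemize}
For intervals $I\subset[0,L]$, put
\begin{equation}
\mu_j(I)=\frac{\sum_A\Phi_{X_{j,A}}[I]}{T_jn^2\tau},\qquad
\nu_i(I)=\frac{\sum_{\varrho\text{ of class }i}\Phi_{V_\varrho}[I]}{Q_in^2\tau}.
\end{equation}
By Lemma \ref{lem:info}(a), these are measures bounded by Lebesgue measure. For an absent class, set $\mu_j=0$ and omit the statements about its receivers.

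\begin{lemma}\label{lem:cut}
For a sufficiently long code with sufficiently small error probability, and every $s\in[0,L]$,
\begin{equation}\label{eq:cut}
R_i\le T_i\,\mu_i[s,L]+Q_i\,(s-\nu_i[0,s])+O(1),\qquad i=1,2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $W_{i,A}$ be the class-$i$ messages of tile $A$, and let $\tilde X_{i,A}=X_{i,A}+2^{s/2}Z'_{i,A}$.

For the uplink, give $S$ and $W_{2,A}$ to tile $A$. It can then remove its own downlink signals, leaving $Y_A=\mathbf HX_{1,A}+V_A+Z$. If $b_A$ bits enter the tile in the second conference, Fano's inequality gives
\[
H(W_{1,A})\le\Phi_{X_{1,A}}(s)+I(X_{1,A};Y_A\mid\tilde X_{1,A},S)+b_A+o(\tau).
\]

For the downlink, let $W_2$ collect all downlink messages, and let $A(\varrho)$ be the tile of user $\varrho$. Reveal all the $\tilde X_{2,A}$, and then apply Fano's inequality at each user. This gives
\[
H(W_2)-n^2\tau\le H(W_2\mid S)\le\sum_A\Phi_{X_{2,A}}(s)
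+\sum_\varrho I(X_{2,A(\varrho)};Y_\varrho\mid\tilde X_{2,A(\varrho)},S)+o(\tau).
\]

Apply Lemma \ref{lem:info}(e) in both cases. Since $\alpha>2$, we have $\sum_v\sigma_{uv}^2=O(1)$. By the inequalities of Hadamard and Jensen, each log-determinant is therefore $O(\tau)$ per receive antenna. The power constraint bounds $\Phi_{X_{i,A}}(L)$ by $\tau$ per transmit antenna. Sum the uplink bounds over the tiles, and divide both results by $n^2\tau$.
\end{IEEEproof}

\subsubsection{Interference at every lower level}
Set $a_{21}=0$ and $a_{11}=a_{12}=a_{22}=a$.

\begin{lemma}\label{lem:shift}
There is a constant $\Delta=O(1)$ such that, for $n\ge n_0(P,B)$,
\begin{equation}\label{eq:shift}
\nu_i(I)\ge\mu_j(I+b)-\Delta
\end{equation}
whenever $b\ge a_{ij}$ and both $I$ and $I+b$ lie in $[0,L]$.
\end{lemma}
\begin{IEEEproof}
First let $(i,j)\ne(2,1)$. If $a=L$, then $|I|=0$ and there is nothing to prove. Otherwise $2^br^{2-\alpha}\ge2^{2-\alpha}$. Put
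\[
k=2+\lfloor(2^br^{2-\alpha})^{1/\alpha}\rfloor .
\]
Let $\mathcal A$ be a row of $T_j$ consecutive full tiles. Let $\mathcal A'$ be the row of $Q_i$ consecutive tiles that starts $k$ tiles above the first tile of $\mathcal A$. Then $\mathcal A$ has $d=T_jQ_ir^2$ receive antennas of class $i$, and $\mathcal A'$ has $d$ transmit antennas of class $j$.

All distances between the two groups are $\Theta(kr)$. The channel matrix between them in one slot is therefore $2^{-b/2}\mathbf G$, where the entries of $\mathbf G$ are independent with variances $\Theta(1/d)$. The inequalities of Hadamard and Jensen give $\E\log\det(\mathbf I+\mathbf G\mathbf G^\dagger)=O(d)$.

For a matrix $\mathbf G_0$ with i.i.d.\ $\mathcal{CN}(0,1/d)$ entries, Gram--Schmidt orthogonalization gives
\[
\E\ln|\det\mathbf G_0|^2=\sum_{l=1}^d\psi(l)-d\ln d\ge-2d,
\]
where the digamma function satisfies $\psi(l)\ge\ln l-1/l$. In law, $\mathbf G$ is a constant multiple of $\mathbf G_0$ plus an independent Gaussian matrix. Lemma \ref{lem:phase} thus gives $\E\log|\det\mathbf G|^2\ge-O(d)$.

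Given $S$, the class-$j$ signals of $\mathcal A'$ are independent of all other signals. Use Lemma \ref{lem:info}(b) to discard the other interferers, (c) to join the receivers, and (a) and (d) to remove the channel. The result is
\[
\sum_{\varrho\text{ of class }i\text{ in }\mathcal A}\Phi_{V_\varrho}[I]\ \ge\ \sum_{A\in\mathcal A'}\Phi_{X_{j,A}}[I+b]-O(r^2\tau).
\]
Sum over all positions at which both groups fit in the network. There are at most $n^2/r^2$ of them. Each receiver is counted at most $T_j$ times. Each transmitting tile is counted $Q_i$ times, except in a boundary strip of width $O(kr)$. Omitting that strip changes $\mu_j$ by $O(Lkr/n)$, which is at most one for large $n$ because $b\le L$. Dividing by $T_jQ_in^2\tau$ proves \eqref{eq:shift}.

For $(i,j)=(2,1)$, the transmitters are independent users and the receivers are individual users. The same argument therefore works with single sites in place of tiles, that is, with $r=1$. It then applies to every $b\ge0$.
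\end{IEEEproof}

Define $\pi_j(I)=(\mu_j(I)-\Delta)^+/|I|$, with $\pi_j(I)=0$ if $|I|=0$. Subtracting $\Delta$ lets us use Lemma \ref{lem:shift} many times without accumulating error.

\begin{lemma}\label{lem:cover}
Let $I=[u,u']$ and $I'=[v,v']$ lie in $[0,L]$, with $v-u\ge a_{ij}$ and $v'-u'\ge a_{ij}$. Then
\[
\nu_i(I)\ge\pi_j(I')\,|I|-2\Delta .
\]
\end{lemma}
\begin{IEEEproof}
Assume $|I'|>0$. Starting at the top of $I$, cut off as many intervals of length $|I'|$ as fit. Each is a downward shift of $I'$ by at least $v'-u'$. By Lemma \ref{lem:shift}, each has $\nu_i$-measure at least $\pi_j(I')|I'|$.

What remains is $[u,u+e]$ with $e<|I'|$. Identify the endpoints of $I'$ to form a circle. By averaging, some arc of length $e$ has $\mu_j$-measure at least $e\mu_j(I')/|I'|$. This arc consists of at most two subintervals of $I'$. Translate them, in increasing order, onto $[u,u+e]$. Each moves down by at least $v-u$, so two more uses of Lemma \ref{lem:shift} finish the proof.
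\end{IEEEproof}

\subsubsection{Extracting a profile}
We construct a profile such that, for $i=1,2$ and each band endpoint $s\in\{0,w,L-w,L\}$,
\begin{equation}\label{eq:profile}
\mu_i[s,L]\le\int_s^Lp_i+O(1),\qquad \nu_i[0,s]\ge\int_0^sq_i-O(1).
\end{equation}
Write $x_k$ for the value of $x$ on $I_k$.

\emph{Case $a\ge L/2$.} Here $I_3=I_1+a$. Set
\[
\lambda=\max_j\pi_j(I_3),\quad x_3=\pi_1(I_3),\quad x_2=\max\{x_3,\pi_1(I_2)\},\quad x_1=\max\{x_2,\pi_1(I_1),\lambda\}.
\]
This is a profile. The bounds on $\mu_i$ follow from the definition of $\pi_j$ and from $\mu_2(I)\le|I|$. Lemma \ref{lem:cover} gives $\nu_1(I_1)\ge\lambda|I_1|-2\Delta$ and $\nu_2(I_k)\ge x_k|I_k|-2\Delta$ for each $k$. This proves \eqref{eq:profile}.

\emph{Case $a<L/2$.} Set
\[
x_2=\lambda=\max_j\max\{\pi_j(I_3),\ \pi_j([a,L])\}.
\]
Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:lambda}
\nu_i[0,s]\ge\lambda s-2\Delta\qquad\text{for }i=1,2\text{ and }s\in\{a,L-a\}.
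\end{equation}
The required bounds on $\mu_2$ and $\nu_1$ follow. If $a=0$, taking $x\equiv\lambda$ completes the construction.

If $a>0$, let $x_3$ be the least nonnegative number for which
\begin{equation}\label{eq:tail}
\mu_1[s,L]\le\int_s^Lx+\Delta
\end{equation}
holds at $s=a$ and $s=L-a$. The value $\lambda$ qualifies, so $x_3\le\lambda$. Next, let $x_1\ge\lambda$ be the least number for which \eqref{eq:tail} holds at $s=0$. Since $\mu_1(I_1)\le a$, we have $x_1\le1$. This defines a profile with the required bounds on $\mu_1$. It remains to bound $\nu_2$.

If $x_1>\lambda$, then \eqref{eq:tail} is an equality at $s=0$. Subtracting \eqref{eq:tail} at any band endpoint $s$ gives $\mu_1[0,s]\ge\int_0^sx$. Lemma \ref{lem:shift} with $b=0$ transfers this bound to $\nu_2$.

If $x_1=\lambda$, then \eqref{eq:lambda} covers all band endpoints except $L$, and it covers $L$ as well when $x_3=0$. When $x_3>0$, \eqref{eq:tail} is an equality at some $s_0\in\{a,L-a\}$. Then
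\[
\nu_2[0,L]\ge(\lambda s_0-2\Delta)+(\mu_1[s_0,L]-\Delta)=\int_0^Lx-2\Delta .
\]
This proves \eqref{eq:profile} in all cases.

Substituting \eqref{eq:profile} into \eqref{eq:cut} gives, at each band endpoint,
\[
R_i\le\int_0^sQ_i(1-q_i)+\int_s^LT_ip_i+O(1).
\]
The function $T_ip_i-Q_i(1-q_i)$ is nonincreasing and constant on bands. Choose a band endpoint $s$ such that this function is nonnegative below $s$ and nonpositive above it. The two integrals then sum to $\int_0^L\min\{T_ip_i,Q_i(1-q_i)\}$, which completes the converse.

\subsection{Main Idea for Achievability}
Return to the example with one user and two BS antennas. Group $K$ slots in which the interference links repeat and the serving links differ. After a Fourier transform across these slots, interference stays in the Fourier \emph{mode} in which it was sent. The desired signal spreads over all modes.

Without backhaul, take $K=3$. Every user sends two streams in modes 1 and 2. Every BS listens to mode 3, where its two antennas provide two clean equations. The rate is $2L/3-O(1)$.

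With backhaul, take $K=2$. Every user sends power $2^L$ in mode 1 and power $2^a$ in mode 2, and every BS listens to mode 2. In that mode, interference from beyond distance $B$ is already at the noise level. Joint processing handles the rest, and the rate is $(L+a)/2-O(1)$.

Collecting all signals in a cluster of side $r$ would cost $r$ times the number of bits per sample. That is too much for a constant gap. We instead process signals jointly in clusters of side $\sqrt r$, and describe the interference from farther away more coarsely. The total cost is then $O(r)$.

\subsection{Reductions}
\subsubsection{Parameters}
A profile is described by a point $(\lambda,x_1,x_2,x_3)$ with
\[
1\ge x_1\ge x_2\ge x_3\ge0,\qquad x_1\ge\lambda\ge x_3,
\]
and with $x_2=\lambda$ if $a<L/2$. For a fixed point, the rates are affine in $a$ on either side of $L/2$, with bounded slopes. The two descriptions give the same region at $a=L/2$. Hence changing $a$ by $O(1)$ changes $\mathcal D(L,a)$ by $O(1)$.

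It thus suffices to treat
\begin{equation}\label{eq:r}
r=4^J,\qquad a=(\alpha-2)\log r\le L,
\end{equation}
for an integer $J\ge0$, using backhaul at most $C_0(r-1)$ for a constant $C_0$. Given $P$ and $B$, one takes the largest $J$ that meets both constraints.

The hyperplanes on which the minima in \eqref{eq:R1} and \eqref{eq:R2} switch divide the parameter set into finitely many rational polytopes. These polytopes depend on $(L,a)$ only through whether $a<L/2$, and the rates are affine on each of them. By time sharing, we need only achieve their vertices. We may therefore assume that $\lambda,x_1,x_2,x_3$ are multiples of $1/K$, where $K=O(1)$.

We use only sites that belong to full $r\times r$ squares, which loses $O(1)$ for large $n$. We also allow power $O(P)$. Scaling the inputs back to power $P$ multiplies the effective noise variance by a constant.

\subsubsection{Matching channel states}
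A \emph{virtual state} is a group of $K$ channel states in which the serving links are drawn independently $K$ times and every other link is drawn once and repeated. Each of the $K$ states has the true marginal law.

As in \cite{NGJV}, we emulate i.i.d.\ virtual states generated by common randomness. Partition the state space into finitely many sets. When a real state arrives, use the slot for the next unsent virtual slot whose state lies in the same set. By the law of large numbers, $(1-o(1))\tau/K$ groups are completed with probability tending to one.

Given the sets, the real states are independent draws from them, so the emulated channel is memoryless. A fine enough partition makes the mean square difference between real and virtual states arbitrarily small. Our inputs depend on the channel only through the virtual states, and their conditional power is $O(P)$. The mismatch therefore adds a disturbance with second moment at most one. From now on, $\mathsf H$ denotes the virtual state.

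\subsubsection{Quantization}
We use subtractively dithered scalar quantization \cite{ZF}. A variable with second moment $\sigma^2$ can be conveyed with error variance $\epsilon$ using $O(\log(2+\sigma^2/\epsilon))$ bits. The error has mean zero and is independent of the input and of everything generated earlier.

Under random coding, all sequences below are i.i.d.\ over the groups. Fixed-length block compression therefore attains these bit rates with vanishing failure probability. An antenna stays silent in the vanishing-probability event that it would exceed its power budget.

\subsection{Estimating Distant Interference}
For $0\le j\le2J$, partition the sites into nested squares of side $2^j$, called $j$-squares. Let $\rho_j(c)\ge1$ be the distance from $c$ to the nearest lattice point outside its $j$-square. Define
\[
\beta_j(c)=\left(\frac{2^j}{\rho_j(c)}\right)^{\alpha-2},\qquad
\gamma_c=\beta_J(c)+\beta_{2J}(c)+\sum_{j=1}^{2J}\frac{2^j}{r}\beta_{j-1}(c).
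\]
By \eqref{eq:loss}, the links that reach an antenna at $c$ from outside its $j$-square have total variance
\begin{equation}\label{eq:outside}
O(\rho_j(c)^{2-\alpha})=O(2^{j(2-\alpha)}\beta_j(c)).
\end{equation}

Let $\theta=\min\{1,1/(2\alpha-4)\}$. Each value of $\rho_j$ occurs at a fraction $O(2^{-j})$ of the sites, so $\beta_j^\theta\le(2^j/\rho_j)^{1/2}$ has average $O(1)$. Since $t\mapsto t^\theta$ is subadditive and $\sum_j(2^j/r)^\theta=O(1)$, the same holds for $\gamma_c^\theta$. By Jensen's inequality,
\begin{equation}\label{eq:avg}
\text{the averages of }\log\beta_j(c)\text{ and }\log\gamma_c\text{ over the sites are }O(1).
\end{equation}

\begin{lemma}\label{lem:est}
Suppose each site knows one symbol $\xi_v$ for each of its transmit antennas. Suppose also that, given $\mathsf H$, these symbols are centered and uncorrelated, with variances $O(1)$. At a backhaul cost of $O(r-1)$ per site, every site $c$ can estimate $\sum_{v\text{ not at }c}h_{uv}\xi_v$, for each of its receive antennas $u$, with mean square error $O(r^{2-\alpha}\gamma_c)$.
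\end{lemma}
\begin{IEEEproof}
Choose a hub in each $j$-square, for $j\in[1:2J]$. Every site of the square sends its symbols to the hub with error variance $(2^j/r)^{\alpha-1}$. For an antenna at $c$, the hub computes the part of the sum that comes from inside the $j$-square of $c$ but outside its $(j-1)$-square. It returns this value with error variance $r^{2-\alpha}2^j/r$. Site $c$ adds the values it receives.

By \eqref{eq:outside}, scale $j$ contributes error variance $O(r^{2-\alpha}(2^j/r)\beta_{j-1}(c))$. Errors from different scales are uncorrelated. The omitted terms from outside the $2J$-square contribute $O(r^{2-\alpha}\beta_{2J}(c))$. This proves the error bound.

At scale $j$, site $c$ exchanges $O(1+\log(r/2^j)+\log\beta_{j-1}(c))$ bits over a distance of at most $2^{j+1}$. By \eqref{eq:avg}, the average cost is
\[
O\Big(\sum_{j=1}^{2J}2^j\big(1+\log(r/2^j)\big)\Big)=O(r-1).
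\]
\end{IEEEproof}

\subsection{Layered IA and Joint Processing}
Apply the unitary $K$-point Fourier transform at every antenna, and number the modes by $f\in[1:K]$. A non-serving link is constant over the group, so it preserves the mode.

\subsubsection{Layers and streams}
Split each band into two equal \emph{layers}, except that $I_2$ is kept whole when $a<L/2$. Call that exceptional layer \emph{thick} and the others \emph{thin}. There are at most six layers, and each thin layer has length at most $a/2$. A \emph{cluster} is a $J$-square for a thin layer and a single site for the thick layer.

In a nonempty layer $[s,s')$, each class-$i$ cell sends
\begin{equation}\label{eq:k}
k=K\min\{T_ip_i(s),\ Q_i(1-q_i(s))\}
\end{equation}
streams, each of power $O(2^{s'})$. They occupy $k$ pairs of a transmit antenna and a mode. The pairs are divided as evenly as possible among the antennas, and each antenna takes its lowest modes. The cell also observes $k$ pairs of a receive antenna and a mode, divided evenly, with each antenna taking its highest modes. Thus transmit modes satisfy $f\le Kp_i(s)$, and observed modes satisfy $f>Kq_i(s)$. The signals of all layers are added.

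For a given layer, class, and cluster, let $\mathbf D$ be the $d\times d$ matrix from the transmitted pairs to the observed pairs.

\begin{lemma}\label{lem:det}
$\E\log|\det\mathbf D|^2\ge-O(d)$.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:phase}, we may set all non-serving links to zero and reduce the variances of the serving links to $\kappa^{-1}$. The determinant then factors over cells. Each factor belongs to a fixed finite list of polynomials in Gaussian variables. A nonzero polynomial has a finite expected log-modulus, so it suffices to show that no factor vanishes identically.

Form a bipartite multigraph on the transmit and receive antennas of a cell, in which the degree of each antenna is its number of selected modes. Such a graph exists because the degrees on both sides sum to $k$. All degrees are at most $K$, so K\"onig's edge-coloring theorem gives a proper coloring with $K$ colors. Set $h_{uv}[l]=1$ if an edge $uv$ has color $l$, and $h_{uv}[l]=0$ otherwise.

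Each edge contributes a rank-one term to the cell matrix. That matrix therefore equals $\mathbf A\mathbf A'^\dagger$, where the columns of $\mathbf A$ and $\mathbf A'$ are indexed by edges. After a permutation of columns, each of these two matrices is block diagonal, with one square block per antenna. A block consists of consecutive rows and distinct columns of the Fourier matrix. It is a column-scaled Vandermonde matrix, and so it is invertible.
\end{IEEEproof}

\subsubsection{The channel of one layer}
Downlink layers are encoded from top to bottom in the first conference. Uplink layers are decoded from top to bottom in the second. In the constructions below, all stream symbols are centered and uncorrelated given $\mathsf H$.

Fix a layer $[s,s')$, a class $i$, and an observed mode $f>Kq_i(s)$ at site $c$. For $t\ge s+a$ and either class $j$,
\[
p_j(t)\le z(s+a)=y(s)\le q_i(s).
\]
Hence every stream sent in mode $f$ belongs to a layer that ends at or below $s+a$. If $i=2$, then also $p_1(t)\le q_2(s)$ for $t\ge s$. In that case every uplink stream in mode $f$ belongs to a layer below $s$.

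Apart from the desired streams of its cluster, the observation contains the following terms.
\begin{itemize}
\item \emph{Lower layers, noise, and state mismatch.} These have second moment $O(2^s)$.
\item \emph{Streams of the same layer and class from other clusters.} For the thick layer they are absent, since its transmit modes are at most $K\lambda$ and its observed modes exceed $K\lambda$. For a thin layer, \eqref{eq:outside} and $s'-s\le a/2=J(\alpha-2)$ bound their second moment by $O(2^s\beta_J(c))$.
\item \emph{Known streams.} These are the higher layers of class $i$ and, if $i=1$, the downlink layers at or above $s$. Each is known at its own site by this time. Contributions from site $c$ are computed exactly. Contributions from other sites come from mode $f$, so their symbols have power $O(2^{s+a})$. Lemma \ref{lem:est} estimates them with mean square error $O(2^{s+a}r^{2-\alpha}\gamma_c)=O(2^s\gamma_c)$.
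\end{itemize}

Divide by $2^{s/2}$ and put $g=2^{(s'-s)/2}$. The cluster sees the channel
\begin{equation}\label{eq:layer}
\mathbf y=g\mathbf D\boldsymbol\xi+\mathbf b+\mathbf w .
\end{equation}
Here $\boldsymbol\xi$ contains the desired symbols, normalized to variance $O(1)$. For an observation $l$ at site $c$, the term $b_l$ is known to the BS at $c$, and $\E|w_l|^2=O(\gamma_c)$. No independence between $\mathbf w$ and $\boldsymbol\xi$ will be needed. We show that, in either direction, the cluster achieves
\begin{equation}\label{eq:rate}
d\log g^2+\E\log|\det\mathbf D|^2-\sum_{l=1}^d\log\gamma_{c(l)}-O(d)
\end{equation}
bits per group of $K$ slots, where $c(l)$ is the site of observation $l$.

\subsubsection{Uplink decoding}
The streams use independent i.i.d.\ $\mathcal{CN}(0,1)$ codebooks. Each BS sends $y_l-b_l$ to a hub in the cluster with unit error variance. The hub obtains $\hat{\mathbf y}=g\mathbf D\boldsymbol\xi+\mathbf w'$, where $\E|w_l'|^2=O(\gamma_{c(l)})$. Joint decoding achieves the sum rate
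\[
I(\boldsymbol\xi;\hat{\mathbf y}\mid\mathsf H)\ \ge\ h(\boldsymbol\xi)-h(g^{-1}\mathbf D^{-1}\mathbf w'\mid\mathsf H).
\]
By the Gaussian bound on $h(\mathbf w')$, this is at least \eqref{eq:rate}. We operate at the positive part of \eqref{eq:rate}. The hub returns each decoded message to its serving BS, which then knows the corresponding symbols. There are finitely many layers and clusters, so error propagation has vanishing probability.

\subsubsection{Downlink precoding}
Write $\mathbf D=\mathbf T\mathbf U$, with $\mathbf T=(t_{lj})$ lower triangular and $\mathbf U$ unitary. Let $[\,\cdot\,]$ denote reduction modulo the Gaussian integers into the unit square centered at zero. The code symbol $u_l$ for observation $l$ and a fresh common dither $\delta_l$ are uniform on this square.

The serving BS sends $[u_l+\delta_l-b_l/(gt_{ll})]$ to the hub, with an error $e_l$ of variance $g^{-2}$. For $l=1,\dots,d$ in turn, the hub computes
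\[
v_l=\Big[u_l+\delta_l-\frac{b_l}{gt_{ll}}+e_l-\sum_{j<l}\frac{t_{lj}}{t_{ll}}v_j\Big].
\]
It returns the coordinates of $\mathbf U^\dagger\mathbf v$ to the BSs, again with error variance $g^{-2}$. The BSs transmit $\boldsymbol\xi=\mathbf U^\dagger\mathbf v+\mathbf e'$, where $\mathbf e'$ is this last error. Because of the fresh dithers, the $v_l$ are i.i.d.\ uniform and independent of $\mathsf H$ and of earlier layers. The transmitted symbols are therefore centered and uncorrelated given $\mathsf H$, as required.

The user who holds observation $l$ forms
\[
\hat u_l=\Big[\frac{y_l}{gt_{ll}}-\delta_l\Big]=\Big[u_l+\frac{w_l'}{gt_{ll}}\Big],\qquad
w_l'=w_l+gt_{ll}e_l+g(\mathbf D\mathbf e')_l .
\]
Row $l$ of $\mathbf D$ has mean square norm $O(1)$, and its norm is at least $|t_{ll}|$. Hence $\E|w_l'|^2=O(\gamma_{c(l)})$. Since $h(u_l)=0$ and modular reduction does not increase differential entropy,
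\[
I(u_l;\hat u_l\mid\mathsf H)\ge\log g^2+\E\log|t_{ll}|^2-\log(\pi e\,\E|w_l'|^2).
\]
Summing over $l$ gives \eqref{eq:rate}.

\subsubsection{Rate and backhaul}
By Lemma \ref{lem:det} and \eqref{eq:avg}, the layer delivers $k(s'-s)-O(1)$ bits per site in $K$ slots. Summing over the layers and using \eqref{eq:k} gives the right sides of \eqref{eq:R1} and \eqref{eq:R2}, less $O(1)$.

Lemma \ref{lem:est} is used $O(1)$ times per group. Joint processing of the thick layer stays within a site and costs nothing. For a thin layer, $\log g^2=O(\log r)$. Each site then exchanges $O(1+\log r+\log\gamma_c)$ bits with a hub at distance $O(\sqrt r)$, apart from decoded messages, which average $O(1+\log r)$ bits per site. By \eqref{eq:avg}, this costs $O(\sqrt r(1+\log r))=O(r)$ per site. There are no thin layers when $r=1$. The total cost is therefore at most $C_0(r-1)$ for a constant $C_0$, and Theorem \ref{thm:main} follows.

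\section{Discussion}\label{sec:disc}
\subsection{Gain From Uplink--Downlink Operation}
When $B=0$, the profile reduces to $x=y=z=\lambda$, and $\mathcal D(L,0)$ is the region
\begin{equation}\label{eq:B0}
\max\left\{\frac{R_1}{N_1},\frac{R_2}{M_2}\right\}+\max\left\{\frac{R_1}{M_1},\frac{R_2}{N_2}\right\}\le\log P .
\end{equation}
The scheme then has a single layer, and it does not use even the free link within a site.

Take the leading example of \cite{JS}, with $(M_1,N_1)=(2,3)$ and $(M_2,N_2)=(3,2)$. An isolated site has $8/3$ DoF. By \eqref{eq:B0}, a site in a large network has $12/5$. If both cells use the same direction and no BSs cooperate, a site has at most $2$ DoF even in isolation \cite{JF,JS}. Thus the gain found in \cite{JS} survives in a large network.

The comparison changes when the two BSs of a site use their link. Conventional operation then gives one cell with $M=M_1+M_2$ and $N=N_1+N_2$, to which Corollary \ref{cor:one} applies. If $1+B=P^{o(1)}$, then by \eqref{eq:B0} uplink--downlink operation has at most
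\[
\frac{M_1N_1}{M_1+N_1}+\frac{M_2N_2}{M_2+N_2}\le\frac{MN}{M+N}
\]
DoF per site. The inequality holds because $MN/(M+N)$ is concave and homogeneous. So local cooperation removes the DoF advantage of opposite directions.

A larger backhaul can bring the advantage back. Let $(M_1,N_1)=(3,5)$, $(M_2,N_2)=(2,3)$, and $a=5L/13$. The profile $x\equiv\lambda=3/5$ gives $123/65+78/65=201/65$ DoF per site. By Corollary \ref{cor:one}, conventional operation gives exactly $200/65$.

\subsection{Scope of the Model}
The converse holds for all codes and all conferencing protocols of Section \ref{sec:model}. These include message sharing, message splitting, compression, and network coding on the backhaul. It does not cover BSs that relay received signals over the air during the block.

The converse also relies on the cost of a bit growing with the distance it travels. It therefore does not settle the question in \cite{EAV} about arbitrary message assignments of bounded size in a fully connected network.

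The scheme needs global CSI and, like other ergodic IA schemes, very long blocks. No attempt has been made to optimize the gap $\Gamma$.

\section{Concluding Remarks}\label{sec:conc}
The per-site capacity region of a large fading uplink--downlink network has been determined to within a constant, for all antenna numbers, powers, and backhaul budgets. The backhaul enters only through the number $(\alpha-2)\log(1+B)$, which is the isolation in bits of a cluster of side $B$. In a network with a single direction, IA without any cooperation is optimal up to a constant until this isolation reaches the fraction $\min(M,N)/(M+N)$ of $\log P$.

\section*{Appendix\\ Proof of Corollary \ref{cor:one}}
For the uplink alone, the best choice in \eqref{eq:R1} is $x=z$. For the downlink alone, the best choice in \eqref{eq:R2} is $x=y$. In both cases we must maximize
\[
\Psi(\lambda)=\int_0^L\min\{Tz(s),\ Q(1-y(s))\}\,ds,\qquad\{T,Q\}=\{M,N\}.
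\]
The substitution $(s,\lambda)\mapsto(L-s,1-\lambda)$ exchanges $z$ and $1-y$. We may therefore assume $T=m$ and $Q=m'$. Put $\lambda_1=1-T/Q$ and $\lambda_2=Q/(T+Q)$, so that $\lambda_1\le\lambda_2$.

If $a\le L/2$, then
\[
\Psi(\lambda)=a\min\{T,Q(1-\lambda)\}+(L-2a)\min\{T\lambda,Q(1-\lambda)\}+aT\lambda .
\]
This function is nondecreasing up to $\lambda_1$, affine between $\lambda_1$ and $\lambda_2$, and nonincreasing after $\lambda_2$. Its maximum is the larger of
\[
\Psi(\lambda_1)=TL-\frac{T^2}{Q}(L-a)\qquad\text{and}\qquad\Psi(\lambda_2)=\frac{TQ}{T+Q}L .
\]

If $a>L/2$, then
\[
\Psi(\lambda)=(L-a)\big(\min\{T,Q(1-\lambda)\}+T\lambda\big)+(2a-L)T .
\]
The maximum is at $\lambda_1$ and again equals $TL-\frac{T^2}{Q}(L-a)$. This value is at least $\frac{TQ}{T+Q}L$, because $a\ge TL/(T+Q)$.

Since $L-a=\log^+(P/(1+B)^{\alpha-2})$, Theorem \ref{thm:main} gives \eqref{eq:one}.

\end{document}
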